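\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[OT2,T1]{fontenc}
\DeclareSymbolFont{cyrletters}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyrletters}{"58}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmrk}[thm]{Remark}
\newtheorem{defn}[thm]{Definition}

\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fa}{\mathfrak a}
\newcommand{\cT}{\mathcal T}
\newcommand{\cS}{\mathcal S}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\loc}{loc}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Frob}{Frob}
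\newcommand{\ur}{\mathrm{ur}}

\begin{document}
\title{Large Tate--Shafarevich groups of Hecke twists\\ in bounded degree}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that every finite abelian group embeds in the Bloch--Kato Tate--Shafarevich group of an elliptic curve over a number field of degree $8$, twisted by an algebraic Hecke character of weight zero with values in the same field. In particular the $p$-torsion of these groups is unbounded in a degree that does not depend on $p$. The mod $p$ representations involved are irreducible, and the cohomology classes are found by Ramsey theory.
\end{abstract}

\tableofcontents

\section{Introduction}
Let $E$ be an elliptic curve over a number field $K$ and let $p$ be a prime number. The group $\sha(E/K)[p]$ is expected to be unbounded already for $K=\bQ$. This has been proved for $p=2,3,5,7,13$ in \cite{Kra,Cas,Fis,Mat1}. For general $p$ one enlarges the field. Selmer groups are unbounded in degree about $p/12$ by \cite{KS}, and over dihedral fields of degree $2p$ by \cite{Bar}. Tate--Shafarevich groups are unbounded in degree $O(p^4)$ by \cite{Klo} and in degree $p$ by \cite{CS,Mat2}. Alternatively one can keep the field $\bQ$ and pass to absolutely simple abelian varieties of dimension $p-1$, as in \cite{FS}.

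For $p>5$ these constructions have a common source. The Galois module, once induced to $\bQ$, is reducible modulo $p$, and the local conditions on a submodule are unbalanced; see \cite{KoS} for a general account. The price of making the module reducible is a degree or a dimension that grows with $p$. A second source of large Selmer groups is the lifting of a fixed residual representation to modular forms of growing level \cite{LL,GR}, and this gives no bound on the degree of the coefficient field.

We show that the base field, the dimension of the representation and the coefficient field can all be bounded independently of $p$, provided that the elliptic curve may be twisted by a Hecke character. For an algebraic Hecke character $\eta$ of $K$ of weight $0$, write $\sha(E/K,\eta)$ for the Tate--Shafarevich group that the Bloch--Kato conjecture attaches to the central point of $L(E/K,\eta,s)$. Its definition is recalled in section \ref{sec:twists}. Our main result is the following.

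\begin{thm}\label{thm:main}
Let $n\geq 2$ and $r\geq1$ be integers. Let $K$ be an imaginary abelian number field of degree at least $8$ in which every prime divisor of $n$ splits completely. Then there exist an elliptic curve $E/K$ with rational $j$-invariant, and infinitely many algebraic Hecke characters $\eta$ of $K$ of conductor $1$ and weight $0$ with values in $K$, such that
\begin{enumerate}
\item[(i)] $\sha(E/K,\eta)$ contains a subgroup isomorphic to $(\bZ/n\bZ)^r$;
\item[(ii)] for every prime $p\mid n$ the representation $G_K\to\GL(E[p])$ is surjective, and if $p$ is odd then $\Ind_{K/\bQ}E[p]$ is irreducible.
\end{enumerate}
\end{thm}

For a given $n$ one can take $K=\bQ(\sqrt{a_1},\sqrt{a_2},\sqrt{a_3})$, where the $a_i\equiv1\bmod 8n$ are independent modulo squares and $a_1<0$. Hence:

\begin{cor}
Every finite abelian group embeds in $\sha(E/K,\eta)$ for some number field $K$ of degree $8$, some elliptic curve $E/K$ and some algebraic Hecke character $\eta$ of weight $0$ with values in $K$.
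\end{cor}

\begin{rmrk}
The subgroup in (i) is found at primes $\fp\mid n$ of $K$ modulo which $\eta$ is trivial. So by (ii) the Galois stable lattice is unique up to scaling, and for odd $p$ it remains so after induction to $\bQ$. Thus the result does not come from an isogeny, either over $K$ or after restriction of scalars. The problem of constructing large Selmer or Tate--Shafarevich groups with irreducible mod $p$ representation is raised for abelian varieties in \cite{Klo} and \cite{FS}.
\end{rmrk}

\begin{rmrk}
The theorem does not settle the original problem, in which $\eta$ is trivial. Our characters have infinite order, their infinity types depend on $n$ and $r$, and the twists are motives that do not come from abelian varieties. We do not know whether $\sha(E/K)[p]$ itself is unbounded in a degree independent of $p$.
\end{rmrk}

Here is the idea of the proof. If $\eta\equiv1\bmod p^N$, then twisting by $\eta$ leaves the module $E[p^N]$ unchanged, but it moves the local conditions. At a suitable place $v$ of split multiplicative reduction, with Tamagawa number $c$ divisible by $p^N$, the local cohomology is essentially a plane. We show in section \ref{sec:local} that the local condition is the line of slope $(\eta(v)-1:c)$ in this plane. We take a curve with a very large set $X$ of such places.

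The Selmer group of the twist is governed by these slopes and by a matrix indexed by $X\times X$, which records how a class ramified at one place of $X$ localises at another. Normally one would prescribe such a matrix with the Chebotarev density theorem. That is not possible here, because $E[p^N]$ depends on $X$. Instead we regard the matrix as an arbitrary colouring of pairs. If $v_1,\dots,v_m$ is a monochromatic subset of $X$, then the difference of the classes attached to two consecutive places vanishes at all the other $v_i$. Such a difference lies in the Selmer group if $\eta$ has the right slopes at the $v_i$ and imposes the unramified condition on the rest of $X$.

The difficulty is that $\eta$ depends on a bounded number of parameters, so it can single out only a very sparse family of subsets of $X$. In section \ref{sec:large} we show that four parameters are enough, by proving a Ramsey theorem for points on parabolas. This accounts for the degree $8$. The proof adapts the partite construction of Ne\v set\v ril and R\"odl \cite{NR}. It realises the Hales--Jewett cube in the plane by a generic projection, as in the usual proof of Gallai's theorem (compare \cite{DKKSW}). The device of combining two cohomology classes whose uncontrolled local components agree is familiar from \cite{KLR}.

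In section \ref{sec:sha} we bound the coranks of the Selmer groups, using theorems of Friedberg--Hoffstein and Nekov\'a\v r, and deduce Theorem \ref{thm:main}.

\bigskip\noindent
\textbf{Notation.} The integer $n$ and the field $K$ are always as in Theorem \ref{thm:main}, and $p$ denotes a prime divisor of $n$ unless stated otherwise. For each such $p$ we fix a prime $\fp\mid p$ of $K$, and with it an embedding $\iota_p:K\to K_\fp=\bQ_p$. We also use the following notation:

\medskip
\begin{tabular}{l l}
$d,\ h,\ w$ & the degree, class number and number of roots of unity of $K$;\\
$x\mapsto\bar x$ & complex conjugation on $K$;\\
$\sigma_1,\dots,\sigma_4$ & elements of $\Gal(K/\bQ)$, distinct modulo complex conjugation;\\
$G_F$ & the absolute Galois group of a field $F$;\\
$\Frob_v$ & an arithmetic Frobenius element at a finite place $v$;\\
$\loc_v$ & restriction of cohomology classes to $K_v$;\\
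$H^1_\ur(K_v,-)$ & the classes that vanish on the inertia group $I_v$.
\end{tabular}

\section{Local conditions}\label{sec:local}
\subsection{Twists by Hecke characters}\label{sec:twists}
For a fractional ideal $\fa$ of $K$, write $\fa^h=(\alpha)$ and put $\theta(\fa)=(\alpha/\bar\alpha)^w$. This does not depend on $\alpha$, because $u/\bar u$ is a root of unity for every unit $u$. For $t=(t_1,\dots,t_4)\in\bZ^4$ define
\[\eta_t(\fa)=\prod_{j=1}^4\sigma_j(\theta(\fa))^{t_j}\in K^\times.\]
This is an algebraic Hecke character of conductor $1$. It has weight $0$, meaning that its values have absolute value $1$ in every complex embedding. Distinct $t$ give distinct characters.

Let $\eta=\eta_t$, and for the moment let $\fp$ be any prime of $K$, with residue characteristic $p$. Class field theory gives a continuous character $G_K\to\mathcal O_\fp^\times$, unramified outside $p$, that sends $\Frob_v$ to $\eta(v)$. We denote it by $\eta$ as well. For an elliptic curve $E/K$ put
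\[T_\eta=T_pE\otimes\mathcal O_\fp(\eta),\qquad V_\eta=T_\eta\otimes\bQ_p,\qquad W_\eta=V_\eta/T_\eta.\]

\begin{defn}[\cite{BK,Fla}]
The Selmer group $\Sel_\fp(E/K,\eta)$ consists of the classes in $H^1(K,W_\eta)$ whose localisation at every place $v$ lies in the image of the Bloch--Kato subspace $H^1_f(K_v,V_\eta)$. Its quotient by its maximal divisible subgroup is a finite group $\sha_\fp(E/K,\eta)$, and $\sha(E/K,\eta)=\bigoplus_\fp\sha_\fp(E/K,\eta)$.
\end{defn}

We need only two properties of the Selmer group. It contains every class that is trivial at all places, and its elements are unramified outside $p$ and the places of bad reduction.

From now on $p\mid n$ and $\fp$ is the fixed prime above $p$. Let $N\geq1$ and $R=\bZ/p^N\bZ$. If $t\in(p-1)p^N\bZ^4$, then $\eta=\eta_t$ is trivial modulo $p^N$, and so
\[W_\eta[p^N]=E[p^N]\]
as $G_K$-modules. We assume this for the rest of the section.

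\begin{lem}\label{lem:unram}
Let $v\nmid p$ be a finite place at which the reduction of $E$ is good, additive, or of type $\mathrm I_1$. Then the image of $H^1_\ur(K_v,E[p^N])$ in $H^1(K_v,W_\eta)$ is killed by $12$.
\end{lem}
\begin{proof}
The image lies in $H^1_\ur(K_v,W_\eta)=W_\eta^{I_v}/(\Frob_v-1)$. Since $\eta$ has weight $0$, the eigenvalues of $\Frob_v$ on $V_\eta^{I_v}$ are algebraic numbers of complex absolute value $(\mathbf Nv)^{1/2}$ or $\mathbf Nv$. So $\Frob_v-1$ is surjective on the maximal divisible subgroup of $W_\eta^{I_v}$. As $\eta$ is unramified at $v$, the quotient by this subgroup is the $p$-part of the geometric component group of $E$ at $v$, which has order at most $4$.
\end{proof}

\subsection{Tamagawa numbers and slopes}
A point of $\bP^1(\bQ_p)$ can be written as $(\alpha:\beta)$ with $\alpha,\beta\in\bZ_p$ not both divisible by $p$. We call $R\cdot(\alpha,\beta)\subseteq R^2$ its \emph{reduction}. The reduction is a locally constant function of the point, and every element of $R^2$ lies in the reduction of $(s:1)$ for some $s\in\bQ$.

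Let $v\nmid p$ be a place with $K_v=\bQ_\ell$, and let $c$ be a positive multiple of $p^N$. Suppose that
\begin{equation}\label{eq:tate}
\parbox{0.85\textwidth}{the $p$-part of $\ell-1$ is at most $2$, and $E/K_v$ is a Tate curve whose parameter lies in $\varpi^c(1+\ell\bZ_\ell)$ for some uniformiser $\varpi$.}
\end{equation}
Let $\kappa:G_{K_v}\to\bZ_p(1)$ be a Kummer cocycle of $\varpi$, and let $\nu:G_{K_v}\to\bZ_p$ be the unramified homomorphism with $\nu(\Frob_v)=1$. Since $1+\ell\bZ_\ell$ is uniquely $p$-divisible, we can write $T_pE=\bZ_p(1)\oplus\bZ_pe$ with
\[g(e)=e+c\,\kappa(g)\qquad(g\in G_{K_v}).\]
In particular $E[p^N]=\mu_{p^N}\oplus Re$ over $K_v$. For $(\alpha,\beta)\in R^2$ let $[\alpha,\beta]\in H^1(K_v,E[p^N])$ be the class of the cocycle $g\mapsto\alpha\nu(g)e+\beta\kappa(g)$.

\begin{lem}\label{lem:slope}
Assume \eqref{eq:tate}.
\begin{enumerate}
\item[(i)] The map $(\alpha,\beta)\mapsto[\alpha,\beta]$ is injective. We have $2H^1(K_v,E[p^N])\subseteq[R,R]$ and $2H^1_\ur(K_v,E[p^N])\subseteq[R,0]$.
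\item[(ii)] If $(\alpha,\beta)$ lies in the reduction $L_v(\eta)$ of $(\eta(v)-1:c)$, then $[\alpha,\beta]$ maps to zero in $H^1(K_v,W_\eta)$.
\end{enumerate}
\end{lem}
\begin{proof}
We have $H^1(K_v,E[p^N])=\mathrm{Hom}(\bQ_\ell^\times,R)\oplus(\bQ_\ell^\times\otimes R)$, and the unramified subgroup is $R\nu\oplus(\bZ_\ell^\times\otimes R)$. Since $\bQ_\ell^\times=\varpi^{\bZ}\times\bZ_\ell^\times$ and $\bZ_\ell^\times\otimes R$ has order at most $2$, part (i) follows.

For (ii) put $u=\eta(v)$ and write $(u-1,c)=p^a(\alpha,\beta)$ with $\alpha,\beta\in\bZ_p$ not both divisible by $p$. Then $a\geq N$. For $g\in G_{K_v}$, the action on $T_\eta$ satisfies
\[g(e)-e=(u^{\nu(g)}-1)e+u^{\nu(g)}c\,\kappa(g)\equiv p^a\big(\alpha\nu(g)e+\beta\kappa(g)\big)\pmod{p^{a+N}},\]
by the binomial expansion of $u^{\nu(g)}$. So the cocycle defining $[\alpha,\beta]$ is the coboundary of $p^{-a-N}e\in W_\eta$.
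\end{proof}

We will identify $[R,R]$ with $R^2$.

\section{Large Selmer groups}\label{sec:large}
The construction has three steps. We first build a configuration of points in the plane, then attach a prime of $K$ to each point and write down the curve, and finally choose the character.

\subsection{Points on parabolas via Ramsey theory}
Let $\eps$ be an indeterminate and $M$ a positive integer. A \emph{point} is a pair $P=(x,y)$ with $x\in\{1,\dots,M\}$ and $y\in\bQ[\eps]$. We call $x$ the \emph{column} of $P$, and write $y=y(P)$. A \emph{parabola} is a polynomial
\[\tau(x,y)=ay+g(x),\qquad a\in\bQ^\times,\quad g\in\bQ[\eps][x],\quad\deg_xg\leq2.\]

\begin{defn}
A \emph{picture} $(X,\cT)$ consists of a finite set $X$ of points, pairwise distinct modulo $\eps$ and meeting every column, and a finite set $\cT$ of parabolas. We write $X_i$ for the set of points of $X$ in column $i$. The \emph{support} of $\tau\in\cT$ is
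\[\supp\tau=\{P\in X:\tau(P)\equiv0\bmod\eps\}.\]
An \emph{embedding} $(X,\cT)\to(X',\cT')$ is a map $\phi(x,y)=(x,\lambda y+g(x))$, with $\lambda\in\bQ^\times$ and $g$ as above, such that $\phi(X)\subseteq X'$ and, for all $\tau\in\cT$,
\[\tau\circ\phi^{-1}\in\cT'\quad\text{and}\quad\supp(\tau\circ\phi^{-1})=\phi(\supp\tau).\]
\end{defn}
A composite of embeddings is an embedding.

Recall that a \emph{combinatorial line} in $A^D$ is given by a non-empty set $J\subseteq\{1,\dots,D\}$ and a letter $a_k\in A$ for each $k\notin J$. It consists of the words that have the letter $a_k$ at each $k\notin J$ and are constant on $J$. The Hales--Jewett theorem \cite{HJ} says that for every finite set $A$ and every $q$ there is a $D$ such that every colouring of $A^D$ with $q$ colours has a monochromatic combinatorial line.

\begin{lem}\label{lem:amalg}
Let $(X,\cT)$ be a picture, let $i<j$ be columns, and let $q\geq1$. There is a picture $(X',\cT')$ with the following property. For every colouring of $X'_i\times X'_j$ with $q$ colours there is an embedding $\phi:(X,\cT)\to(X',\cT')$ such that $\phi(X_i)\times\phi(X_j)$ is monochromatic.
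\end{lem}
\begin{proof}
Apply the Hales--Jewett theorem to $A=X_i\times X_j$ to obtain $D$. Let $Z\subset\bQ$ be the finite set consisting of the constant terms of the $y(P)$ for $P\in X$, and of all $z$ such that $\tau(i,z)$ or $\tau(j,z)$ vanishes modulo $\eps$ for some $\tau\in\cT$. Choose positive rationals $\lambda_1,\dots,\lambda_D$ such that
\begin{equation}\label{eq:generic}
(z_k)\longmapsto\sum_k\lambda_kz_k\quad\text{is injective on }Z^D.
\end{equation}
Let $L$ be a combinatorial line, given by $J$ and letters $(P_k,Q_k)$ for $k\notin J$. Put $\lambda_L=\sum_{k\in J}\lambda_k$, and let $g_L\in\bQ[\eps][x]$ be the polynomial of degree at most $1$ in $x$ with
\[g_L(i)=\sum_{k\notin J}\lambda_ky(P_k),\qquad g_L(j)=\sum_{k\notin J}\lambda_ky(Q_k).\]
For rationals $b_L$ to be chosen below, define
\[\phi_L(x,y)=\big(x,\ \lambda_Ly+g_L(x)+b_L(x-i)(x-j)\big).\]
Let $X'=\bigcup_L\phi_L(X)$, and let $\cT'$ be the set of all $\tau\circ\phi_L^{-1}$. We check, one column at a time, that the points of $X'$ are distinct modulo $\eps$ and that $\supp(\tau\circ\phi_L^{-1})\subseteq\phi_L(\supp\tau)$. The opposite inclusion is clear.

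The points of $X'_i$ are the points $(i,\sum_k\lambda_ky(P'_k))$ with all $P'_k\in X_i$. By \eqref{eq:generic}, the reduction modulo $\eps$ of such a point determines every $P'_k$. Suppose that this point lies in $\supp(\tau\circ\phi_L^{-1})$, and let $z\in Z$ be the solution of $\tau(i,z)\equiv0$. Then
\[\sum_k\lambda_ky(P'_k)\equiv\sum_{k\in J}\lambda_kz+\sum_{k\notin J}\lambda_ky(P_k)\pmod\eps.\]
By \eqref{eq:generic}, we have $P'_k=P_k$ for $k\notin J$, and the $P'_k$ for $k\in J$ are all equal to one point $P\in\supp\tau$. So our point is $\phi_L(P)$. Column $j$ is treated in the same way.

In the remaining columns it suffices to arrange that, for $L\neq L'$, no point of $\phi_{L'}(X)$ is congruent modulo $\eps$ to a point of $\phi_L(X)$ or lies in the support of some $\tau\circ\phi_L^{-1}$. Since $(x-i)(x-j)\neq0$ in these columns, each of these finitely many requirements excludes a single value of $b_L-b_{L'}$. So suitable $b_L$ exist. Then $(X',\cT')$ is a picture and every $\phi_L$ is an embedding.

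Finally, given a colouring of $X'_i\times X'_j$, colour the word $((P_k,Q_k))_k\in A^D$ by the colour of the pair of points $(i,\sum\lambda_ky(P_k))$ and $(j,\sum\lambda_ky(Q_k))$. If $L$ is a monochromatic line, then $\phi_L(X_i)\times\phi_L(X_j)$ is monochromatic.
\end{proof}

\begin{thm}\label{thm:ramsey}
Let $m\geq2$ and $q\geq1$ be integers and let $\Sigma\subset\bQ$ be finite and non-empty. There exist $M$ and a picture $(X,\cT)$ such that every colouring of $X\times X$ with $q$ colours has a colour $\gamma$ with the following property. For every $(s_1,\dots,s_m)\in\Sigma^m$ there is a $\tau\in\cT$ whose support consists of exactly $m$ points $P_1,\dots,P_m$, where
\begin{enumerate}
\item[(i)] $\tau(P_a)=s_a\eps$ for all $a$;
\item[(ii)] $(P_a,P_b)$ has colour $\gamma$ for all $a<b$.
\end{enumerate}
\end{thm}
It will be essential that the $s_a$ may be chosen after $\gamma$ is known.
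\begin{proof}
By Ramsey's theorem there is an $M\geq m$ such that every colouring of the pairs $i<j$ in $\{1,\dots,M\}$ with $q$ colours has a monochromatic subset of size $m$. For each subset $I=\{i_1<\dots<i_m\}$ and each $s\in\Sigma^m$ choose an integer $b_{I,s}$, all these integers being distinct. Let $\Pi_0$ be the picture whose points are the $(i_a,b_{I,s}+s_a\eps)$ and whose parabolas are the $\tau_{I,s}=y-b_{I,s}$. The support of $\tau_{I,s}$ consists of the $m$ points attached to $(I,s)$, and it satisfies (i).

Enumerate the pairs $i<j$, and apply Lemma \ref{lem:amalg} to each in turn to obtain pictures $\Pi_1,\Pi_2,\dots$. Let $(X,\cT)$ be the last of them. Given a colouring, go through the pictures in reverse order. At each step use the lemma to embed the preceding picture so that one more pair of columns becomes monochromatic, and pull the colouring back. The composite is an embedding $\phi:\Pi_0\to(X,\cT)$ such that, for $P$ and $Q$ in columns $i<j$, the colour of $(\phi(P),\phi(Q))$ depends only on $(i,j)$. Let $I$ be a monochromatic set of $m$ columns, of colour $\gamma$. For each $s$, the parabola $\tau_{I,s}\circ\phi^{-1}$ is as required.
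\end{proof}

\subsection{The primes and the elliptic curve}
Fix an integer $\rho\geq1$, and set
\[k=n+3,\qquad N=2k,\qquad m=2N\rho,\qquad q=n^{N(8+4N\rho+12d)}.\]
Choose a finite set $\Sigma\subset\bQ$ such that, for each $p\mid n$, the reductions of the points $(s:1)$ with $s\in\Sigma$ cover $(\bZ/p^N\bZ)^2$. Let $(X,\cT)$ be the picture given by Theorem \ref{thm:ramsey}. We adjoin to $\cT$ the constant polynomial $1$, whose support is empty.

\begin{prop}\label{prop:primes}
There exist a positive multiple $c$ of $n^N$ and places $v_P$ of $K$, for $P\in X$, with the following properties.
\begin{enumerate}
\item[(i)] The $v_P$ lie above distinct primes $\ell_P\nmid n$ that split completely in $K$. For each $p\mid n$ the $p$-part of $\ell_P-1$ is at most $2$.
\item[(ii)] For each $p\mid n$ and each $\tau\in\cT$ there is a non-empty open set $U_{p,\tau}\subseteq p^N\bZ_p^4$ such that, for all $t\in U_{p,\tau}\cap(p-1)\bZ^4$,
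\[L_{v_P}(\eta_t)=\begin{cases}\text{the reduction of }(s:1)&\text{if }\tau(P)=s\eps\text{ with }s\in\bQ,\\ R\cdot(1,0)&\text{if }P\notin\supp\tau.\end{cases}\]
\end{enumerate}
\end{prop}
\begin{proof}
For $P=(x,y)$ put $\mathbf x_P=(1,x,x^2,y)$, and let $\mathbf t_\tau$ be the vector of coefficients of $\tau$, so that $\tau(P)=\mathbf t_\tau\cdot\mathbf x_P$. Choose a positive integer $\Delta$ such that all $\Delta\mathbf x_P$ and $\Delta\mathbf t_\tau$ lie in $\bZ[\eps]^4$.

We substitute $\eps=n^C$ for a large integer $C$, and indicate this substitution by a star. If $P\notin\supp\tau$, then $\tau(P)^*$ has a non-zero $p$-adic limit as $C\to\infty$. So we can fix $C$ such that $(\tau(P)^*:n^C)$ has reduction $R\cdot(1,0)$ for all such pairs $(\tau,P)$ and all $p\mid n$. Put
\[a_P=\Delta\mathbf x_P^*\in\bZ^4,\qquad t_\tau=n^N\Delta\mathbf t_\tau^*\in n^N\bZ^4,\qquad c=4hw\,n^{N+C+1}\Delta^2.\]
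Then $4nhw\,(t_\tau\cdot a_P)/c=\tau(P)^*/n^C$.

For $(t,a)\in p^N\bZ_p^4\times\bZ_p^4$ let $L(t,a)$ be the reduction of $(\exp(4nhw\;t\cdot a)-1:c)$. This is a locally constant function of $(t,a)$. For $z\in p^{N+1}\bZ_p$ we have $\exp(z)-1\in z(1+p^N\bZ_p)$. Hence $L(t_\tau,a_P)$ is the reduction of $(\tau(P)^*:n^C)$, which is the line required in (ii). It therefore suffices to find places $v_P$ satisfying (i) such that
\begin{equation}\label{eq:logs}
\iota_p(\eta_t(v_P))=\exp(4nhw\;t\cdot a'_{P,p})\qquad(t\in\bZ^4),
\end{equation}
with $a'_{P,p}\in\bZ_p^4$ as close to $a_P$ as we please. We then take $U_{p,\tau}$ to be a small neighbourhood of $t_\tau$.

Since $p$ splits completely, the maps $\iota_p\circ\sigma$ for $\sigma\in\Gal(K/\bQ)$ identify $\mathcal O_K\otimes\bZ_p$ with $\bZ_p^d$. Every ray class modulo a power of $n$ contains infinitely many primes of degree one. So there are infinitely many such primes $(\pi)$ for which, for all $p\mid n$, the number $\iota_p(\sigma\pi)$ is as close as we please to
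\[\exp(4n\,a_{P,j})\ \text{ if }\sigma=\sigma_j,\qquad-1\ \text{ if }\sigma=\bar\sigma_1,\qquad1\ \text{ otherwise}.\]
Here $a_{P,j}$ is the $j$-th coordinate of $a_P$, and $\bar\sigma_1$ is $\sigma_1$ followed by complex conjugation. Take $v_P=(\pi)$. We have $\theta(v_P)=(\pi/\bar\pi)^{hw}$ and $w$ is even, which gives \eqref{eq:logs}. Moreover $\ell_P=\prod_\sigma\iota_p(\sigma\pi)\in-1+4n\bZ_p$, so the $p$-part of $\ell_P-1$ is at most $2$. The other conditions in (i) exclude only finitely many primes at each step.
\end{proof}

From now on we identify $P$ with $v_P$, so that $X$ is a set of places of $K$. Put $\varpi=\prod_P\ell_P$, and choose a prime $\ell_0\nmid n\varpi$ that is unramified in $K$. For an integer $a$ with $a\equiv\ell_0\bmod\varpi$ and $a\equiv1\bmod\ell_0$, consider
\[E_0:\ y^2+xy=x^3-\frac{36}{j-1728}\,x-\frac1{j-1728},\qquad j=\frac{a}{\ell_0\varpi^c}.\]
This is an elliptic curve over $\bQ$ with $j$-invariant $j$. At each prime dividing $\ell_0\varpi$ it reduces to $y^2+xy=x^3$, so it has split multiplicative reduction there. At all other primes it has potentially good reduction.

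When $j$ is an indeterminate, the $p$-torsion of this curve has Galois group $\GL_2(\bF_p)$ over $K(j)$, because $K\cap\bQ(\mu_p)=\bQ$. By Hilbert's irreducibility theorem we can fix $a$ in the given progression such that $G_K\to\GL(E_0[p])$ is surjective for all $p\mid n$.

\begin{defn}
A quadratic character $\chi$ of $G_K$ is \emph{admissible} if it is trivial at the places in $X$ and ramified at all other places dividing $\varpi$.
\end{defn}
Admissible characters exist by weak approximation.

\begin{lem}\label{lem:curve}
Let $E/K$ be the twist of $E_0$ by an admissible character.
\begin{enumerate}
\item[(i)] Condition \eqref{eq:tate} holds at every $v\in X$, for every $p\mid n$.
\item[(ii)] At every finite place outside $X$ the reduction of $E$ is good, additive, or of type $\mathrm I_1$.
\item[(iii)] The curve $E$ satisfies part (ii) of Theorem \ref{thm:main}.
\end{enumerate}
\end{lem}
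\begin{proof}
At $\ell=\ell_P$ the Tate parameter of $E_0$ lies in $j^{-1}(1+\ell\bZ_\ell)=\varpi^c(1+\ell\bZ_\ell)$. This proves (i). At the other places dividing $\varpi$ the ramified twist has additive reduction. At places above $\ell_0$ the valuation of $j$ is $-1$, and elsewhere $j$ is integral. This proves (ii).

If $H$ is the image of $G_K$ in $\GL(E[p])$, then $\pm H=\GL_2(\bF_p)$. Since $-1$ is a square in $\GL_2(\bF_p)$, it lies in $H$, and so $H=\GL_2(\bF_p)$. Now let $p$ be odd and $v\in X$. The module $E_0[p]$ is unramified at all conjugates of $v$, because $p\mid c$. So $v$ is the only one of its $d$ conjugates at which $E[p]$ is unramified. Hence the $\Gal(K/\bQ)$-conjugates of the irreducible module $E[p]$ are pairwise non-isomorphic, and the induced module is irreducible.
\end{proof}

\subsection{The choice of the character}
\begin{thm}\label{thm:selmer}
Let $E/K$ be the twist of $E_0$ by an admissible character and let $p\mid n$. There is a $\tau\in\cT$ such that $\Sel_\fp(E/K,\eta_t)$ contains $(\bZ/p^n\bZ)^\rho$ for all $t\in U_{p,\tau}\cap(p-1)\bZ^4$.
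\end{thm}
\begin{proof}
For $t\in(p-1)p^N\bZ^4$ let $\cS_t$ be the finite group of classes in $H^1(K,E[p^N])$ that are trivial at the places above $p$, are unramified outside $X$, and localise into $L_v(\eta_t)$ at each $v\in X$. The infinite places of $K$ are complex. So by Lemmas \ref{lem:unram}, \ref{lem:slope} and \ref{lem:curve}, the image of $12\cS_t$ in $H^1(K,W_{\eta_t})$ is trivial at every place. The map $H^1(K,E[p^N])\to H^1(K,W_{\eta_t})$ is injective, since $E(K)[p]=0$. As $k-1=n+2$, it is enough to find $\tau$ such that $\cS_t$ contains $(\bZ/p^{k-1}\bZ)^\rho$ for $t$ as in the statement.

Let $\cS$ be the finite group of classes in $H^1(K,E[p^N])$ that are trivial above $p$ and unramified everywhere. Suppose first that $\cS$ contains $(\bZ/p^k\bZ)^\rho$. Take $\tau=1$. Then $L_v(\eta_t)=R\cdot(1,0)$ for all $v\in X$, so $2\cS\subseteq\cS_t$ by Lemma \ref{lem:slope}(i), and we are done.

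Otherwise $p^k\cS$ is generated by fewer than $\rho$ elements, and so has length less than $N\rho$. By adding one place at a time we find $Y\subseteq X$ with $\#Y<N\rho$ such that every element of $p^k\cS$ that is trivial at all places of $Y$ is trivial at all places of $X$.

\emph{Classes attached to single places.} Let $v\in X\setminus Y$. The Weil pairing makes $E[p^N]$ self-dual, and at each place not above $p$ the unramified subgroup is its own annihilator. Consider the classes in $H^1(K,E[p^N])$ that are unramified outside $p$, $Y$ and $v$. By Poitou--Tate duality \cite[Theorem 2.3.4]{MR}, their image in $H^1(K_v,E[p^N])/H^1_\ur$ is the annihilator of
\[\{\loc_vs:\ s\in\cS,\ s\text{ trivial at all places of }Y\}.\]
This group is killed by $p^k$, by the choice of $Y$. So one of these classes localises at $v$ to $[0,p^k]$ modulo $H^1_\ur$. Let $z_v$ be twice such a class. For $v\in Y$ put $z_v=0$. By Lemma \ref{lem:slope}(i) we have $\loc_{v'}z_v\in R^2$ for all $v,v'\in X$, and
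\begin{equation}\label{eq:z}
\loc_vz_v=(*,2p^k)\ \text{ if }v\notin Y,\qquad\loc_{v'}z_v=(*,0)\ \text{ if }v'\notin Y\cup\{v\}.
\end{equation}

\emph{The colouring.} Colour $(v,v')\in X\times X$ by the following data:
\begin{itemize}
\item the four elements $\loc_vz_v$, $\loc_{v'}z_v$, $\loc_vz_{v'}$, $\loc_{v'}z_{v'}$ of $R^2$;
\item the localisations of $z_v$ and of $z_{v'}$ at the places of $Y$ and at the places above $p$.
\end{itemize}
There are $d$ places above $p$, each with completion $\bQ_p$. At each of them the first cohomology of $E[p^N]$ has order at most $p^{6N}$, by the local Euler characteristic formula. So there are at most $q$ colours. Let $\gamma$ be the colour provided by Theorem \ref{thm:ramsey}, and let $\xi_0,\xi_-,\xi_+\in R^2$ be its first three entries. Choose $s,s'\in\Sigma$ such that $\xi_0-\xi_+$ lies in the reduction of $(s:1)$ and $\xi_--\xi_0$ lies in the reduction of $(s':1)$. Let $\tau$ be the parabola that the theorem attaches to $(s,s',s,s',\dots,s,s')$, and let $v_1,\dots,v_m$ be its support.

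Since $m\geq3$, the classes $z_{v_1},\dots,z_{v_m}$ have the same localisations at $Y$ and above $p$, and
\[\loc_{v_a}z_{v_b}=\xi_-,\ \xi_0,\ \xi_+\qquad\text{for }b<a,\ b=a,\ b>a\text{ respectively}.\]
Since $m>\#Y$, some $v_a$ lies outside $Y$, and so $\xi_0=(*,2p^k)\neq0$. It follows that no $v_a$ lies in $Y$, and then $\xi_\pm=(*,0)$ by \eqref{eq:z}.

\emph{Selmer classes.} Let $t\in U_{p,\tau}\cap(p-1)\bZ^4$, and for $1\leq b\leq m/2$ put
\[y_b=z_{v_{2b-1}}-z_{v_{2b}}.\]
This class is trivial above $p$ and unramified outside $X$. At the places of $X$ its localisation is
\begin{itemize}
\item $\xi_0-\xi_+$ at $v_{2b-1}$ and $\xi_--\xi_0$ at $v_{2b}$;
\item zero at the other $v_a$ and at the places of $Y$;
\item of the form $(*,0)$ at the remaining places, which lie outside $\supp\tau$.
\end{itemize}
By Proposition \ref{prop:primes}(ii) and the choice of $s$ and $s'$, we get $y_b\in\cS_t$. Taking second coordinates at $v_1,v_3,\dots,v_{m-1}$ maps the group generated by the $y_b$ onto $(2p^kR)^{m/2}$, which contains $(\bZ/p^{k-1}\bZ)^\rho$. Every subquotient of a finite abelian group is isomorphic to a subgroup, so $\cS_t$ contains $(\bZ/p^{k-1}\bZ)^\rho$.
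\end{proof}

\section{Tate--Shafarevich groups}\label{sec:sha}
It remains to show that the divisible part of the Selmer group can absorb only a bounded number of these classes. We need the following special cases of two known results.

\begin{thm}[\cite{FH}, Theorem B]\label{thm:FH}
Let $\pi$ be a cuspidal automorphic representation of $\GL_2$ over a number field, with trivial central character. Let $\chi_0$ be a quadratic character such that $\pi\otimes\chi_0$ has root number $1$, and let $S$ be a finite set of places. Then there is a quadratic character $\chi$ that agrees with $\chi_0$ at the places of $S$ and satisfies $L(\frac12,\pi\otimes\chi)\neq0$.
\end{thm}

\begin{thm}[\cite{Nek}, Theorem A]\label{thm:Nek}
Let $A$ be a modular elliptic curve without complex multiplication over a totally real field $F$, and let $p$ be any prime. Let $K'/F$ be a totally imaginary quadratic extension, and let $\chi'$ be a Hecke character of $K'$ of finite order that is trivial on the id\`eles of $F$. Suppose that some $g\in G_F$ acts non-trivially on $K'$ and has eigenvalues $\lambda_1,\lambda_2$ on $V_pA$ with $\lambda_1^2=1\neq\lambda_2^2$. If $L(A/K',\chi',1)\neq0$, then $H^1_f(K',V_pA\otimes\chi')=0$.
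\end{thm}

An admissible character is not itself anticyclotomic. To apply Theorem \ref{thm:Nek} we pass to another quadratic subextension of a dihedral extension of order $8$. A similar change of field is used in \cite{DRZ}.

\begin{prop}\label{prop:rankzero}
There is an admissible character $\chi$ such that the twist $E$ of $E_0$ by $\chi$ satisfies $H^1_f(K,V_pE)=0$ for all $p\mid n$.
\end{prop}
\begin{proof}
Let $F$ be the maximal real subfield of $K$. The curve $E_0$ has no complex multiplication, since its $j$-invariant is not integral. By modularity over $\bQ$ and cyclic base change, it corresponds to cuspidal automorphic representations over $F$ and over $K$.

For a quadratic character $\chi$ of $K$, the product formula lets us write the root number of the twist $E_0^\chi$ as $\prod_v\epsilon_v(E_0^\chi)\chi_v(-1)$, where $\epsilon_v$ denotes the local root number. The factor at $v$ is independent of $\chi$ if $v$ is complex or is a place of good reduction for $E_0$. At a place above $\ell_0$, the factor changes sign when the trivial character is replaced by the unramified quadratic one. By weak approximation we can prescribe $\chi$ at all bad places of $E_0$, so some admissible character has root number $1$. By Theorem \ref{thm:FH} there is then an admissible $\chi$ with $L(E_0/K,\chi,1)\neq0$.

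For $v\in X$, the character $\chi$ is trivial at $v$ and ramified at $\bar v$. So $\chi$ differs from its conjugate, and $\Ind_{K/F}\chi$ is irreducible. Its image is therefore the full group of signed permutation matrices, which is dihedral of order $8$. Let $K'/F$ be the quadratic extension fixed by the cyclic subgroup of order $4$, and let $\chi'$ be a faithful character of that subgroup. Then
\[\Ind_{K/F}\chi\cong\Ind_{K'/F}\chi'.\]
Every complex conjugation acts non-trivially on $K$, so it maps to an antidiagonal matrix of order $2$. Such a matrix lies outside the cyclic subgroup, so $K'$ is totally imaginary. The transfer from the dihedral group to its cyclic subgroup of order $4$ is trivial, so $\chi'$ is trivial on the id\`eles of $F$. By Artin formalism, $L(E_0/K',\chi',1)=L(E_0/K,\chi,1)\neq0$.

Choose a basis of $V_pE_0$ in which a complex conjugation acts as $\mathrm{diag}(1,-1)$. The image of $G_{K'}$ in $\GL(V_pE_0)$ is open by \cite{Ser}, so it contains $\mathrm{diag}(1,1+p^a)$ for large $a$. The product of these two elements gives an element $g$ as in Theorem \ref{thm:Nek}. Hence $H^1_f(K',V_pE_0\otimes\chi')=0$. By Shapiro's lemma, $H^1_f(K,V_pE_0\otimes\chi)=0$.
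\end{proof}

\begin{prop}\label{prop:corank}
Let $E/K$ be an elliptic curve and let $p\mid n$. Suppose that $E(K)[p]=0$ and $H^1_f(K,V_pE)=0$. Then there is a dense open set $\Omega_p\subseteq2\bZ_p^4$ such that $\Sel_\fp(E/K,\eta_t)$ has corank at most $d$ for all $t\in\Omega_p\cap2(p-1)\bZ^4$.
\end{prop}
\begin{proof}
Let $G$ be the Galois group of the maximal extension of $K$ unramified outside $p$ and the bad places of $E$. We use the duality and Euler characteristic theorems of \cite[Ch.~VIII]{NSW}. At each finite place, $H^2(K_v,V_pE)$ is dual to $H^0(K_v,V_pE)=0$. So $H^2(G,V_pE)$ is dual to a subspace of $H^1_f(K,V_pE)$, and therefore vanishes.

Put $f=2(p-1)$. The group $(\bZ_p^\times)^f$ is isomorphic to $\bZ_p$; let $u$ be a topological generator. Write the $f$-th power of the $\fp$-adic character attached to $\sigma_j\circ\theta$ as $u^{\psi_j}$, with $\psi_j:G\to\bZ_p$. Let $G$ act on $\Lambda=\bZ_p[[T_1,\dots,T_4]]$ through $\prod_j(1+T_j)^{\psi_j}$, and consider the finitely generated $\Lambda$-module
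\[H=H^2(G,T_pE\otimes\Lambda).\]
Since $K$ is totally imaginary, $G$ has $p$-cohomological dimension at most $2$. So for $t\in f\bZ^4$, the specialisation of $H$ at $T_j=u^{t_j/f}-1$ is $H^2(G,T_{\eta_t})$. For $t=0$ this group is finite. Hence the Fitting ideal of $H$ contains a power series $\Phi$ with $\Phi(0)\neq0$, and $\Phi$ kills $H$.

Let $\Omega_p$ be the open set of $t\in f\bZ_p^4=2\bZ_p^4$ at which $\Phi(u^{t_1/f}-1,\dots,u^{t_4/f}-1)\neq0$. It is dense, because a non-zero element of $\Lambda$ cannot vanish on a non-empty open subset of $(p\bZ_p)^4$. For $t\in\Omega_p\cap f\bZ^4$ we have $H^2(G,V_{\eta_t})=0$. We also have $H^0(G,V_{\eta_t})=0$, since $\eta_t\equiv1\bmod p$ and $E(K)[p]=0$. The global Euler characteristic formula now gives $\dim H^1(G,V_{\eta_t})=d$. So $H^1(G,W_{\eta_t})$, which contains the Selmer group, has corank $d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
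Carry out the construction of section \ref{sec:large} with $\rho=r+d$, and let $E$ be the curve given by Proposition \ref{prop:rankzero}. Part (ii) holds by Lemma \ref{lem:curve}.

For each $p\mid n$ let $\tau$ be given by Theorem \ref{thm:selmer}. Then $U_p=U_{p,\tau}\cap\Omega_p$ is a non-empty open subset of $p^N\bZ_p^4$. We look for $t\in\bZ^4$ that lies in $U_p$ and is divisible by $2(p-1)$ for every $p\mid n$. These conditions are compatible, because $2n<2^N$, so that the $p$-part of $2(p'-1)$ divides $p^N$ for all primes $p,p'\mid n$. By the Chinese remainder theorem they hold for all $t$ in some coset of a subgroup of finite index in $\bZ^4$.

For such a $t$ and each $p\mid n$ we have
\[(\bZ/p^n\bZ)^{r+d}\subseteq\Sel_\fp(E/K,\eta_t)\cong(\bQ_p/\bZ_p)^{d'}\oplus\sha_\fp(E/K,\eta_t)\]
with $d'\leq d$, by Theorem \ref{thm:selmer} and Proposition \ref{prop:corank}. So $\sha_\fp(E/K,\eta_t)$ has at least $r$ cyclic factors of order at least $p^n$. Taking the sum over $p\mid n$, we conclude that $\sha(E/K,\eta_t)$ contains $(\bZ/n\bZ)^r$.
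\end{proof}

\end{document}
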